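# How to Broker a Lemon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker designs a mechanism through which a buyer and a seller trade an asset of uncertain quality. She knows the distribution of quality, but not what either trader knows or which equilibrium they will play. I determine the highest profit she can guarantee, for every bounded quality distribution, when values are affine in quality and gains from trade are positive. In the worst case the traders have independent signals and expected quality takes the shape of a "tent." With constant gains from trade, this is a two-sided exponential distribution with an atom at its peak. I construct mechanisms that approach the resulting profit in every equilibrium of every information structure. With constant gains, the solution also identifies the lowest second-best probability of trade that private information can produce.

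## 1. Introduction

Dealers and trading platforms stand between parties who may each know something about the asset that changes hands. The seller of a loan portfolio has seen its payment history, while the buyer may understand the collateral better. Each worries about the other's reasons for trading, and the intermediary seldom knows who has learned what.

The classical analyses of such markets take the traders' information as given (Akerlof 1970; Myerson and Satterthwaite 1983; Samuelson 1984). Without that assumption, how much can an intermediary be sure to earn? Which information hurts her most, and what mechanism protects her? These questions have been answered for common-value auctions, where only buyers are informed. To my knowledge, they have remained open for a general quality distribution when both sides of the market may be informed.

This paper answers them for values that are affine in quality. The broker chooses any mechanism that the traders are free to decline, and evaluates it by its lowest profit across information structures and equilibria. The answer is simplest when the gains from trade are a constant $g$. Her best guarantee is then $ge^{-z^*}$, where $z^*$ is the greatest depth of a tent that can be obtained by garbling the prior. For quality uniform on $[0,1]$, the guarantee is $ge^{-1/g}$.

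The worst case has a parallel in Ali, Haghpanah, Lin, and Siegel (2022). They study an intermediary who sells tests and fears the worst equilibrium of a disclosure game. They treat the distribution of posterior means as a demand curve that can be designed, and they flatten it until a whole interval of threshold constraints binds. The result is an exponential distribution accompanied by atoms. Their threshold condition is Akerlof's equilibrium condition, with the disclosure fee in place of the gains from trade. A flat demand curve likewise describes information that makes a lemons market hard to intermediate.

With two informed traders there is no single demand curve. I show that the signal space can be cut into lines, each of which is flattened separately. Long lines would need more dispersion in quality than the prior can supply, so some probability must be pooled. The broker's entire profit comes from this pool. To prove that no information is worse, I put a convex price on dispersion. Each price determines a tent and a mechanism, and a fixed-point argument finds prices at which the two bounds meet.

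Section 6 gives two extensions. The first concerns a planner who maximizes trade subject to breaking even. With uniform quality and $g\le1$, the lowest second-best probability of trade is $e^{1-1/g}/g$. The second allows any number of buyers and sellers and reduces the problem to the two sides' total signals.

The closest work is that of Brooks and Du (2021, 2024), which builds on Bergemann, Brooks, and Morris (2017) and Du (2018). From this literature I take the notions of guarantee and potential, independent exponential signals, the use of local deviations, transfers defined by a differential equation, and proportional allocation. Brooks and Du (2021) solve the common-value auction. Here the seller is also strategic and informed, and the worst-case information has a different form.

For bilateral trade, Carroll (2016) finds the gains from trade guaranteed by a single proposed deal. Brooks and Du (2023, 2024) find optimal budget-balanced mechanisms in special environments, such as one in which the designer knows a lower bound on the gains from trade. I allow every quality distribution, but my broker may absorb transfers. I do not solve the version of their problem that combines a general prior, correlated signals, and ex post budget balance.

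Zhang (2021) studies a broker's profit guarantee with private values and dominant strategies. Roesler and Szentes (2017) and Kartik and Zhong (2023) design information when the seller posts a price. Durvasula and Roughgarden (2026) bound the inefficiency of simple offer mechanisms in lemons markets.

## 2. An Example

Quality $\theta$ is $0$ or $1$ with equal probability. The seller values the asset at $\theta$ and the buyer at $\theta+1/2$.

Suppose first that only the seller is informed, and let $G$ be the distribution of his posterior mean. If the broker bids $\tau$ and charges the buyer his expected value conditional on trade, she earns

$$
\tfrac12G(\tau)-I(\tau),\qquad\text{where } I(\tau)=\int_0^\tau G(s)\,ds .
$$

A fully informed seller leaves her $1/4$, which she obtains by bidding $0$.

Noise lowers this profit. If no bid earns more than $\pi$, then $I+\pi$ grows at a rate of at most $2$, so $I(\tau)+\pi\le\pi e^{2\tau}$. This is the growth bound of Ali et al., shifted by $\pi$. It is tight for the flattened distribution $G(\tau)=\min\{2\pi e^{2\tau},1\}$, which has mean $1/2$ when $\pi\approx0.079$. No $G$ does materially better. Indeed, $1/2=I(1)\le I(0.92)+0.08$, so the growth bound forces $\pi>0.079$. By symmetry, the same holds when only the buyer is informed.

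Now give the traders independent standard exponential signals $a_b$ and $a_s$. A high signal makes its holder more eager to trade. Let expected quality given both signals be

$$
w(a_b,a_s)=
\begin{cases}
\frac12+\frac14(a_b-a_s)&\text{if }a_b+a_s\le2,\\[2pt]
\operatorname{median}\{\frac12a_b,\ \frac12,\ 1-\frac12a_s\}&\text{if }a_b+a_s>2.
\end{cases}
$$

This function takes values in $[0,1]$ and has mean $1/2$, so it is consistent with the prior. Its distribution has density $2e^{-4|w-1/2|}$ on $[0,1]$ and an atom of $e^{-2}$ at $1/2$.

The gains from trade net of information rents are $\frac12-(\partial_bw-\partial_sw)$. They vanish unless both signals exceed $1$, in which case they equal $1/2$. No mechanism therefore earns more than $\frac12e^{-2}\approx0.068$. Two-sided information is strictly worse for the broker than any one-sided information. Proposition 3 will show that $\frac12e^{-2}$ is exactly her maximal guarantee.

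## 3. Model

### 3.1 The Setting

Quality $\theta$ has distribution $F$ with mean $\mu$. The lowest and highest points of its support are $\underline\theta<\overline\theta$, both finite, and $\Delta=\overline\theta-\underline\theta$. The seller's value is $\theta$ and the buyer's is $\beta\theta+g$, where $\beta>0$. The gains from trade,

$$
\gamma(\theta)=(\beta-1)\theta+g,
$$

are strictly positive on $[\underline\theta,\overline\theta]$. The case $\beta=1$ has constant gains, and the case $g=0$ has proportional values as in Akerlof (1970).

An *information structure* is a joint distribution of $\theta\sim F$ and two private signals in Polish spaces. The distribution of the pair of signals is absolutely continuous with respect to the product of its marginals. This includes all finite signal spaces, with arbitrary correlation.

A *mechanism* consists of compact metric action sets, a continuous probability of trade $q$, and continuous payments $t_b,t_s$ to the broker, which may be negative. Each trader $i$ has an *exit* action that makes $q=0$ and $t_i=0$ whatever the other does. The buyer's payoff is $(\beta\theta+g)q-t_b$, the seller's is $-\theta q-t_s$, and the broker's profit is $t_b+t_s$.

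Equilibrium means Bayes–Nash equilibrium. One always exists by Theorem 1 of Milgrom and Weber (1985), which covers games with compact action sets, bounded payoffs that are equicontinuous in actions, and absolutely continuous information. The regularity assumptions serve to ensure existence. The mechanisms below achieve their bounds in any equilibrium under any signals.

### 3.2 Maximal Profit Guarantees

Let $\Pi(M,\mathcal I,\sigma)$ be expected profit in equilibrium $\sigma$ of mechanism $M$ under information structure $\mathcal I$.

**Definition 1.** The *maximal profit guarantee* and the *minimal potential* are

$$
R=\sup_M\inf_{\mathcal I}\inf_\sigma\Pi(M,\mathcal I,\sigma),
\qquad
\overline R=\inf_{\mathcal I}\sup_M\sup_\sigma\Pi(M,\mathcal I,\sigma).
$$

In the second problem the broker knows the information structure and selects the equilibrium. Since equilibria exist, $R\le\overline R$.

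## 4. Preliminary Steps

The analysis has three steps:

1. I bound profit from above using the function that maps signals to expected quality.
2. I flatten that function along lines, which produces tents.
3. I turn each convex price of dispersion into a tent and a mechanism.

Proofs are in the Appendix.

### 4.1 From Information Structures to Value Functions

Let $Y=(Y_b,Y_s)$ be independent exponential variables with rates $\beta$ and $1$. A *value function* is a Lipschitz map $w:\mathbb R_+^2\to\mathbb R$. It is *feasible* if the distribution of $w(Y)$ is a mean-preserving contraction of $F$, that is, if $E f(w(Y))\le\int f\,dF$ for every convex $f$. The following is a classical theorem of Strassen (1965).

**Lemma 0.** *If $w$ is feasible, there is a joint distribution of $(\theta,Y)$ with $\theta\sim F$ and $E[\theta\mid Y]=w(Y)$.*

Call $\{a\in\mathbb R^2_+:a_b+a_s=x\}$ *line $x$*. The operator $D=\partial_b-\partial_s$ differentiates along lines. In expectations, functions on $\mathbb R_+^2$ are evaluated at $Y$ unless stated otherwise.

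**Lemma 1.** *Suppose that $w$ is feasible and trader $i$ observes $Y_i$ in the distribution of Lemma 0. Then profit is at most $E[(\gamma(w)-Dw)^+]$ in every equilibrium of every mechanism.*

### 4.2 Flattening Along Lines

The bound in Lemma 1 involves only the slope of $w$ along each line. Flattening sets $Dw=\gamma(w)$, so that trade adds nothing to profit.

Fix a bounded open interval $J\supset[\underline\theta,\overline\theta]$ on whose closure $\overline J$ the gains are positive, and define

$$
y(\theta)=\int_{\underline\theta}^{\theta}\frac{dt}{\gamma(t)} .
$$

On a flattened stretch of a line, $y(w)$ rises at unit speed.

**Definition 2.** A *tent* $T$ of *depth* $z\ge0$ is a pair of functions $\ell,r:\mathbb R_+\to\overline J$, with $\ell$ nonincreasing and $r$ nondecreasing, such that

$$
y(r(x))-y(\ell(x))=\min\{x,z\}.
$$

Its *peak* is $m=\ell(0)=r(0)$. Its value function is given, with $x=a_b+a_s$, by

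$$
y(w(a))=\operatorname{median}\{\,y(\ell(x))+a_b,\ \ y(m),\ \ y(r(x))-a_s\,\}.\tag{1}
$$

The tent is *feasible* if $w$ is. Its *value* is $V(T)=\gamma(\ell(z))e^{-z}$.

Along line $x$, expected quality climbs from $\ell(x)$ to $r(x)$. On lines longer than $z$ it pauses at the peak. The pauses make up the *core*

$$
C=\{a:\ a_b>y(m)-y(\ell(z)),\ \ a_s>y(r(z))-y(m)\}.
$$

**Lemma 2.** *The value function of a tent has the following properties.*

*(a) It is Lipschitz and lies in $[\ell(x),r(x)]$. It equals $\ell(x)$ when $a_b=0$ and $r(x)$ when $a_s=0$. It is constant in $a_i$ for $a_i\ge z$.*

*(b) It equals $m$ on $C$. On each line, $Dw=\gamma(w)$ almost everywhere outside $C$.*

*(c) $E[(\gamma(w)-Dw)^+]=\gamma(m)\Pr(Y\in C)=V(T)$.*

Lemmas 1 and 2 give $\overline R\le V(T)$ for every feasible tent.

### 4.3 Pricing Dispersion

A *price* is a continuously differentiable, strictly convex function $\varphi:J\to\mathbb R$ that tends to infinity at both ends of $J$. Let $m$ be its minimizer, and set

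$$
\psi(\theta)=\int_m^\theta\frac{\varphi'(t)}{\gamma(t)}\,dt .
$$

The function $\psi$ is strictly monotone on each side of $m$ and tends to infinity at both ends of $J$. Its sublevel sets are therefore nested intervals whose lengths, measured by $y$, increase continuously and strictly from zero.

Let $z$ be the $y$-length of $\{\psi\le1\}$. Let $[\ell(x),r(x)]$ be the sublevel set of $y$-length $\min\{x,z\}$. This defines a tent $T_\varphi$, which need not be feasible. Let $w$ be its value function.

In the mechanism $M_\varphi$, each trader submits a bid $a_i\in[0,z]$. The outcome is

$$
\begin{aligned}
q(a)&=\psi(\ell(a_b+a_s))-\psi(w(a)),\\
t_b(a)&=gq(a)+E[\Xi(Y_b,a_s)-\Xi(a_b+Y_b,a_s)],\\
t_s(a)&=E[\Xi(Y_b,Y_s)-\Xi(Y_b,a_s+Y_s)],
\end{aligned}\tag{2}
$$

where $\Xi=gq+\varphi(w)-w\varphi'(w)$. A bid of zero is an exit, and trade is certain when the bids lie in the core.

**Lemma 3.** *In every equilibrium of $M_\varphi$ under every information structure, profit is at least*

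$$
V(T_\varphi)+E\varphi(w)-\int\varphi\,dF.\tag{3}
$$

The proof uses only the fact that neither trader gains by raising his bid slightly. Both deviations land on the same line, so their combined effect depends on the allocation only through $Dq=-\varphi'(w)$. The transfers remove the remaining dependence on the bids.

## 5. Robustly Optimal Intermediation

The main result says that the bounds in Section 4 coincide.

**Proposition 1.** *For every quality distribution $F$:*

*(a) The maximal profit guarantee is*

$$
R=\overline R=\min\{\gamma(\ell(z))e^{-z}:\ (\ell,r)\text{ is a feasible tent of depth }z\},
$$

*and the minimum is attained.*

*(b) For every $\varepsilon>0$, there is a price $\varphi$ such that $M_\varphi$ guarantees $R-\varepsilon$.*

*(c) $R\ge\gamma(\underline\theta)e^{-y(\overline\theta)}>0$. The first inequality is an equality if and only if some feasible tent has $\ell(z)=\underline\theta$ and $r(z)=\overline\theta$.*

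Part (a) identifies the worst case among all information structures, including correlated ones. It has independent one-dimensional signals, and the broker profits only when both traders are sufficiently eager. Part (b) shows that she can approach this profit without knowing the information structure or the equilibrium. By part (c), she can always guarantee a positive amount.

To see why the bounds meet, read the last two terms of (3) as the value of the tent's excess demand for dispersion. If the tent is more dispersed than the prior in some direction, raise the price in that direction. If it is less dispersed, lower the price. At a fixed point of this adjustment, the tent is almost feasible and the value of excess demand is almost nonnegative. The mechanism then guarantees almost $V(T_\varphi)$.

With constant gains, the solution becomes more explicit. The distribution of $w(Y)$ has an atom of $e^{-z}$ at the peak and density $e^{-x}/g$ at points where the interval $[\ell(x),r(x)]$ first arrives. It is a truncated exponential distribution arranged on the two sides of $m$. Write $|B|$ for the length of a set $B$.

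**Proposition 2.** *Suppose that $\beta=1$. Then $R=ge^{-z^*}$, where $z^*$ is the greatest depth of a feasible tent. Equivalently,*

$$
R=\sup_\varphi\left\{\int_0^g e^{-|\{\varphi\le c\}|/g}\,dc-\int\varphi\,dF\right\},\tag{4}
$$

*where the supremum is over convex $\varphi:\mathbb R\to[0,\infty]$ that are finite on $[\underline\theta,\overline\theta]$.*

For symmetric and binary priors, finding $z^*$ is a problem in one variable. Let $Z$ be a standard exponential variable.

**Proposition 3.** *Suppose that $\beta=1$.*

*(a) If $F$ is symmetric about $\mu$, then $z^*$ is the largest $z$ such that*

$$
E\big[(gZ-c)^+\mathbf 1\{Z\le z\}\big]\le\int(2|\theta-\mu|-c)^+\,dF\quad\text{for all }c\ge0 .
$$

*In particular, $R=ge^{-\Delta/g}$ when $F$ is uniform.*

*(b) If $F$ is supported on $\{\underline\theta,\overline\theta\}$, then $z^*$ is the largest $z\le\Delta/g$ such that*

$$
g\big(1-(1+z)e^{-z}\big)\le\min\{\mu-\underline\theta,\ \overline\theta-\mu\}.
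$$

*In particular, $R=ge^{-\Delta/g}$ when the two qualities are equally likely.*

The uniform prior has one third of the variance of the symmetric binary prior on the same interval, yet it gives the same guarantee. Once the prior accommodates a tent that spans its support, further dispersion costs the broker nothing.

## 6. Extensions

### 6.1 Second-Best Trade

Suppose that $\beta=1$ and that a planner replaces the broker. The planner knows the information structure $\mathcal I$. Let $S(\mathcal I)$ be the supremum of the probability of trade over mechanisms and equilibria with nonnegative expected profit. This is the second-best problem of Myerson and Satterthwaite (1983) and Samuelson (1984). Write $R(k)$ for the guarantee in Proposition 2 when the gains from trade equal $k$.

**Proposition 4.** *For every $F$,*

$$
\inf_{\mathcal I}S(\mathcal I)=\inf_{k>g}\frac{R(k)}{k-g}.
$$

*The value is the same if signals are required to be independent and mechanisms must satisfy $t_b+t_s=0$ at every action profile. For the uniform or symmetric binary prior on $[0,1]$ and $g\le1$, it equals $e^{1-1/g}/g$.*

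For instance, let quality be uniform on $[0,1]$ and let $g=1/2$. With a fully informed seller and an uninformed buyer, a price of $1$ achieves efficient trade. Under the worst information, no mechanism that breaks even trades with probability above $2/e$.

### 6.2 Many Traders

Now let there be $n_b$ buyers and $n_s$ sellers, with the values of Section 3 and any $\beta>0$. A mechanism assigns each trader a nonnegative quantity and a payment. Total purchases equal total sales and are at most one unit. An exit action makes the trader's own quantity and payment zero.

Let $X=(X_b,X_s)$ be independent gamma variables with shapes $n_b,n_s$ and rates $\beta,1$. In this subsection, $w$ is feasible if the distribution of $w(X)$ is a mean-preserving contraction of $F$.

**Proposition 5.** *With $n_b$ buyers and $n_s$ sellers:*

*(a) The guarantee is*

$$
R=\overline R=\inf_{w\text{ feasible}}E\big[(\gamma(w(X))-Dw(X))^+\big].
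$$

*It is approached by mechanisms in which volume depends only on each side's total bid and is shared in proportion to bids.*

*(b) If $\beta=1$ and $n_b=n_s$, then $R\ge g\Pr(|X_b-X_s|>\Delta/g)$, with equality for the symmetric binary prior.*

Part (a) reduces the problem to two dimensions for any number of traders, although it is less explicit than Proposition 1. Part (b) implies that the broker's guarantee approaches the full gains from trade as both sides grow.

## 7. Conclusion

A broker who knows only the distribution of quality can guarantee a positive profit in a lemons market, and the best guarantee is the lowest value of a feasible tent. Flattening line by line produces the worst information for trade, which under constant gains resembles the exponential test scores in the sale of hard information.

The analysis uses affine values, which place both traders' information rents on a common family of lines. It also relies on the broker's ability to make and lose money at individual bid profiles. It does not cover nonlinear values or determine the exact guarantee under ex post budget balance with correlated signals.

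## A. Appendix

### A.1 Proofs for Section 4

Let $e_b,e_s$ denote the unit vectors.

#### A.1.1 Proof of Lemma 1

Fix a mechanism and an equilibrium. Let $Q(Y)$ be the probability of trade given the signals, and let $U_b,U_s$ be the traders' ex ante payoffs.

For $h>0$, the buyer can exit when $Y_b<h$ and otherwise act as he would at signal $Y_b-h$. Conditional on $Y_b\ge h$, the vector $Y-he_b$ is distributed as $Y$. Since this deviation is unprofitable,

$$
U_b\ge e^{-\beta h}\Big(U_b+\beta E\big[(w(Y+he_b)-w(Y))Q(Y)\big]\Big).
$$

Multiply by $e^{\beta h}$, subtract $U_b$, divide by $\beta h$, and let $h\downarrow0$. Because $w$ is Lipschitz, dominated convergence gives $U_b\ge E[Q\,\partial_bw]$. The same deviation by the seller gives $U_s\ge-E[Q\,\partial_sw]$. Profit is therefore

$$
E[\gamma(w)Q]-U_b-U_s\le E[(\gamma(w)-Dw)Q]\le E[(\gamma(w)-Dw)^+].\qquad\blacksquare
$$

#### A.1.2 Proof of Lemma 2

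The functions $-y\circ\ell$ and $y\circ r$ are nondecreasing and sum to $\min\{x,z\}$. Each is therefore 1-Lipschitz and constant on $[z,\infty)$. Hence $w$ is Lipschitz.

Put $u_b=y(m)-y(\ell(z))$ and $u_s=y(r(z))-y(m)$, so that $u_b+u_s=z$. If $x\le z$, the first and third entries in (1) coincide, and $y(w)=y(\ell(x))+a_b$. Such lines do not meet $C$. If $x>z$, the first entry exceeds the third, and

$$
y(w)=\begin{cases}
y(\ell(z))+a_b&\text{if }a_b\le u_b,\\
y(r(z))-a_s&\text{if }a_s\le u_s,\\
y(m)&\text{otherwise.}
\end{cases}
$$

These formulas give (a) and (b).

For (c), note that $d\ln\gamma/dy=\beta-1$, so $\gamma(m)=\gamma(\ell(z))e^{(\beta-1)u_b}$. Multiplying by $\Pr(Y\in C)=e^{-\beta u_b-u_s}$ gives $V(T)$. $\blacksquare$

#### A.1.3 Proof of Lemma 3

The following construction of transfers follows Brooks and Du (2021). I state it for any number of traders.

**Lemma 4.** *Let $Y_1,\dots,Y_n$ be independent exponential variables with rates $\rho_1,\dots,\rho_n$, and let $\Xi:\mathbb R^n_+\to\mathbb R$ be bounded and continuous. Define*

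$$
p_i(a)=E\big[\Xi(Y_{<i},Y_i,a_{>i})-\Xi(Y_{<i},a_i+Y_i,a_{>i})\big].
$$

*Then $p_i$ and $\partial_ip_i$ are bounded and continuous, $p_i=0$ when $a_i=0$, and*

$$
\sum_i\big(p_i-\rho_i^{-1}\partial_ip_i\big)=E\,\Xi(Y)-\Xi .\tag{5}
$$

*If $\Xi$ is constant in each coordinate beyond $K$, so is every $p_i$.*

*Proof.* For bounded continuous $f$, the function $H(u)=Ef(u+Y_i)=\rho_ie^{\rho_iu}\int_u^\infty f(t)e^{-\rho_it}dt$ satisfies $H-H'/\rho_i=f$. Hence

$$
p_i-\rho_i^{-1}\partial_ip_i=E\,\Xi(Y_{\le i},a_{>i})-E\,\Xi(Y_{<i},a_{\ge i}),
$$

and the sum telescopes. The other claims follow from these formulas. $\blacksquare$

*Proof of Lemma 3.* Regard (2) as defined on all of $\mathbb R_+^2$. Then $t_b=gq+p_b$ and $t_s=p_s$, where $p_b,p_s$ come from Lemma 4.

Since $\psi(\ell(x))=\psi(r(x))\le1$, Lemma 2(a) implies that $q\in[0,1]$ and that $q=0$ on both axes. On $C$ we have $q=1$. All of $q,\Xi,t_b,t_s$ are continuous and are constant in $a_i$ beyond $z$. Thus $M_\varphi$ is a mechanism, and any bid above $z$ can be replicated by bidding $z$.

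Outside $C$, we have $Dq=-\psi'(w)\gamma(w)=-\varphi'(w)$ almost everywhere on each line. On $C$, both $Dq$ and $\varphi'(w)$ are zero. The points $a+he_b$ and $a+he_s$ lie on the same line, so

$$
\frac{q(a+he_b)-q(a+he_s)}{h}=-\frac1h\int_0^h\varphi'\big(w(a_b+u,\ a_s+h-u)\big)\,du\ \longrightarrow\ -\varphi'(w(a))
$$

boundedly as $h\downarrow0$.

Fix any information structure and equilibrium. Let $\mathbb E$ denote expectation over $\theta$ and the equilibrium bids, at which all functions are now evaluated. The buyer's payoff is $\beta\theta q-p_b$ and the seller's is $-\theta q-p_s$. Neither gains by always adding $h$ to his bid. Divide the buyer's inequality by $\beta h$ and the seller's by $h$, add them, and let $h\downarrow0$:

$$
\mathbb E\big[-\theta\varphi'(w)-\beta^{-1}\partial_bp_b-\partial_sp_s\big]\le0 .
$$

Adding this nonpositive quantity to profit and using (5) gives

$$
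\begin{aligned}
\mathbb E[gq+p_b+p_s]
&\ge E\,\Xi(Y)+\mathbb E\big[gq-\Xi-\theta\varphi'(w)\big]\\
&=E\,\Xi(Y)-\mathbb E\big[\varphi(w)+\varphi'(w)(\theta-w)\big]\\
&\ge E\,\Xi(Y)-\int\varphi\,dF,
\end{aligned}
$$

where the last step uses convexity.

It remains to compute $E\,\Xi(Y)=E[gq+w\,Dq+\varphi(w)]$. On line $x$, the density of $Y$ is $\beta e^{-x}e^{-(\beta-1)a_b}$, and $q$ vanishes at both ends. Integration by parts along the line gives $E[w\,Dq]=E[((\beta-1)w-Dw)q]$. Therefore

$$
E\,\Xi(Y)=E[(\gamma(w)-Dw)q]+E\varphi(w)=V(T_\varphi)+E\varphi(w),
$$

by Lemma 2 and the fact that $q=1$ on $C$. $\blacksquare$

### A.2 Proofs for Section 5

#### A.2.1 Proof of Proposition 1

Lemmas 1 and 2 give

$$
R\le\overline R\le V(T)\quad\text{for every feasible tent }T.\tag{6}
$$

The tent with $z=0$ and $m=\mu$ is feasible, so $R\le\gamma(\mu)$.

*Step 1: A family of prices.* Let $f_1,f_2,\dots$ enumerate the convex functions $\sqrt{(\theta-s)^2+1/j}$, for rational $s$ and positive integers $j$. Suppose that a bounded value function satisfies $Ef_k(w)\le\int f_k\,dF$ for all $k$. Then $E|w-s|\le\int|\theta-s|\,dF$ for all real $s$. Very large and very small $s$ show that the means agree, and it follows that $w$ is feasible.

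Fix a price $\varphi_0\ge0$. For a positive integer $N$ and $\alpha\in[0,N]^N$, define the price

$$
\varphi_\alpha=\varphi_0/N+\sum_{k\le N}\alpha_kf_k .
$$

Let $w_\alpha$ be the value function of its tent, and let $\delta_k(\alpha)=Ef_k(w_\alpha)-\int f_k\,dF$.

*Step 2: Continuity.* The derivative $\varphi_\alpha'(\theta)$ is jointly continuous in $(\alpha,\theta)$ and strictly increasing in $\theta$, with range $\mathbb R$. Its zero $m_\alpha$ is therefore continuous in $\alpha$.

It follows that $\psi_\alpha(\theta)$ is jointly continuous. It is strictly monotone on each side of $m_\alpha$, so the endpoints of $\{\psi_\alpha\le c\}$ are jointly continuous in $(\alpha,c)$. The $y$-length of this interval is strictly increasing in $c$. Hence $z_\alpha$, $\ell_\alpha(x)$, and $r_\alpha(x)$ are continuous in $\alpha$. By (1) and bounded convergence, so is each $\delta_k$.

*Step 3: A fixed point.* By Brouwer's theorem, the map sending $\alpha$ to the projection of $\alpha+\delta(\alpha)$ onto $[0,N]^N$ has a fixed point $\alpha^N$. At this point, $\delta_k>0$ implies $\alpha_k^N=N$, and $\delta_k<0$ implies $\alpha_k^N=0$. Thus $\sum_k\alpha_k^N\delta_k=N\sum_k\delta_k^+$.

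Let $T_N$ be the associated tent and $B_N$ the bound (3) for $\varphi_{\alpha^N}$. By Lemma 3 and $\varphi_0\ge0$,

$$
R\ \ge\ B_N\ \ge\ V(T_N)+N\sum_{k\le N}\delta_k(\alpha^N)^+-\frac1N\int\varphi_0\,dF.\tag{7}
$$

Since $R\le\gamma(\mu)$ and $V(T_N)\ge0$, we obtain $\delta_k(\alpha^N)^+\to0$ for each $k$.

*Step 4: The limit.* Depths are bounded by the $y$-length of $J$. The functions $y\circ\ell$ and $y\circ r$ are uniformly bounded, 1-Lipschitz, and constant beyond the depth. By the Arzelà–Ascoli theorem, a subsequence of $T_N$ converges uniformly to a tent $T^*$, and its depths converge to the depth of $T^*$.

The value functions converge pointwise, so Steps 1 and 3 show that $T^*$ is feasible. By (7), along the subsequence,

$$
R\ge\limsup B_N\ge\liminf B_N\ge V(T^*).
$$

Together with (6), this proves (a). It also shows that $B_N\to R$ along the subsequence, which proves (b).

For (c), the value function of a tent is continuous and attains $\ell(z)$ and $r(z)$, and $Y$ has full support. Feasibility therefore requires $[\ell(z),r(z)]\subset[\underline\theta,\overline\theta]$. Finally,

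$$
\ln V(T)=\ln\gamma(\ell(z))+y(\ell(z))-y(r(z))
$$

has derivative $\beta/\gamma(\ell(z))>0$ in $\ell(z)$ and $-1/\gamma(r(z))<0$ in $r(z)$. $\blacksquare$

#### A.2.2 Proof of Proposition 2

When $\beta=1$, we have $V(T)=ge^{-z}$, so the first claim follows from Proposition 1.

The density of $Y$ on line $x$ is $e^{-x}$, and $Dw=g$ outside the core. Hence, for bounded measurable $f$,

$$
Ef(w)=e^{-z}f(m)+\frac1g\int_0^\infty e^{-x}\int_{\ell(x)}^{r(x)}f(\theta)\,d\theta\,dx.\tag{8}
$$

The interval $[\ell(x),r(x)]$ has length $g\min\{x,z\}$. For every Borel set $B$, (8) therefore gives

$$
\Pr(w\in B)\le e^{-z}+\int_0^\infty e^{-x}\min\{x,|B|/g\}\,dx=e^{-z}+1-e^{-|B|/g},\tag{9}
$$

with equality when $B$ is one of the tent's intervals.

Take a feasible tent of depth $z^*$ and any $\varphi$ as in (4). Lemma 0, Jensen's inequality, and (9) give

$$
\int\varphi\,dF\ \ge\ E\varphi(w)\ \ge\ \int_0^g\Pr(\varphi(w)>c)\,dc\ \ge\ \int_0^ge^{-|\{\varphi\le c\}|/g}\,dc-ge^{-z^*}.
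$$

So the supremum in (4) is at most $R$.

Conversely, take a price $\varphi$. Normalize its minimum to zero, which leaves (3) unchanged, and set $\varphi=\infty$ outside $J$. Then $\psi=\varphi/g$. The sets $\{\varphi\le c\}$ for $c\le g$ are the intervals of $T_\varphi$, and $\varphi(w)\le g$. By the equality case of (9),

$$
E\varphi(w)=\int_0^ge^{-|\{\varphi\le c\}|/g}\,dc-ge^{-z}.
$$

Thus (3) equals the expression in braces in (4). The proof of Proposition 1 shows that (3) comes arbitrarily close to $R$. $\blacksquare$

#### A.2.3 Proof of Proposition 3

(a) Let $f$ be convex and symmetric about $\mu$. Among tents of a given depth, (8) is minimized by the *centered* tent, whose intervals all have midpoint $\mu$.

To compare two distributions that are symmetric about $\mu$ in the convex order, it suffices to use symmetric convex functions. Hence, if any tent of depth $z$ is feasible, so is the centered one. Moreover, it suffices to use the functions $(2|\theta-\mu|-c)^+$ for $c\ge0$, since their positive combinations approximate every symmetric convex function up to a constant.

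Under the centered tent, (8) shows that $2|w-\mu|$ is distributed as $gZ\mathbf 1\{Z\le z\}$. This gives the stated condition, which forces $gz\le\Delta$.

If $F$ is uniform, then $2|\theta-\mu|$ is uniform on $[0,\Delta]$. For $c\in[0,\Delta]$,

$$
\Pr(c<gZ\le\Delta)=e^{-c/g}-e^{-\Delta/g}\le1-c/\Delta,
$$

because the middle expression is convex in $c$ and the inequality holds at both endpoints. So the condition holds at $z=\Delta/g$.

(b) For a binary prior, a tent is feasible if and only if it lies in $[\underline\theta,\overline\theta]$ and $Ew=\mu$. The first requirement can be met exactly when $z\le\Delta/g$.

For such $z$, (8) shows that the mean is smallest when $\ell\equiv\underline\theta$ and largest when $r\equiv\overline\theta$. These extreme means are $\underline\theta+d$ and $\overline\theta-d$, where

$$
d=g\int_0^zxe^{-x}dx=g\big(1-(1+z)e^{-z}\big).
$$

Convex combinations of the two extreme tents are tents of depth $z$, and their means vary continuously. This proves the characterization.

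At $z=\Delta/g$, the smallest mean is at most the largest, so $d\le\Delta/2$. The condition therefore holds when $\mu$ is the midpoint of the support. $\blacksquare$

### A.3 Proofs for Section 6

#### A.3.1 Proof of Proposition 4

Fix $\mathcal I$, and let $K$ be the set of pairs $(\tau,\pi)$ of trade probability and profit that arise in some equilibrium of some mechanism. This set is convex. Indeed, each trader can submit an action in each of two mechanisms, with the outcomes averaged.

Raising the gains from $g$ to $k$ and the buyer's payment by $(k-g)q$ leaves the game unchanged. So the highest profit available under $\mathcal I$ with gains $k$ is $\sup_K\{\pi+(k-g)\tau\}$. By Proposition 1, this is at least $R(k)$, with equality for an optimal tent for gains $k$.

Under that tent, $\pi\ge0$ implies $\tau\le R(k)/(k-g)$. Hence $\inf_{\mathcal I}S(\mathcal I)\le s^*$, where $s^*$ is the right-hand side of the claimed formula. Also $s^*\le1$, since $R(k)\le k$.

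Suppose that $S(\mathcal I)<s<s^*$ for some $\mathcal I$. Then $K$ is disjoint from $\{\tau\ge s,\ \pi\ge0\}$. By separation, there is a nonzero $(\lambda_1,\lambda_2)\ge0$ with $\lambda_1\tau+\lambda_2\pi\le\lambda_1s$ on $K$.

We have $\lambda_1>0$ because $R(g)>0$. We have $\lambda_2>0$ because $K$ contains a point with $\tau=1$: the broker can buy at $\overline\theta$ and sell at $\underline\theta+g$. Setting $k=g+\lambda_1/\lambda_2$ gives $R(k)\le(k-g)s$, which contradicts $s<s^*$.

For the second claim, tents have independent signals, so the upper bound still applies. For the lower bound, I use the device of d'Aspremont and Gérard-Varet (1979). Take independent signals and an equilibrium with profit $\pi\ge0$. Let $P_i(a_i)$ be trader $i$'s expected payment from action $a_i$, which does not depend on his signal. Let $\overline P_s$ be the seller's ex ante expected payment. Replace the payments by

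$$
t_b'=-t_s'=P_b(a_b)-P_s(a_s)+\overline P_s .
$$

The buyer's expected payment from each action is unchanged, and the seller's falls by the constant $\pi$. Give each trader a new exit action that cancels trade and all payments. It is no better than his old exit action, so the original strategies remain an equilibrium.

For the last claim, Proposition 3 gives $R(k)=ke^{-1/k}$. The derivative of $ke^{-1/k}/(k-g)$ has the sign of $k(1-g)-g$. For $g<1$, the minimum is at $k=g/(1-g)$ and equals $e^{1-1/g}/g$. For $g=1$, the infimum is the limit $1$. $\blacksquare$

#### A.3.2 Proof of Proposition 5

(a) Let $W$ denote the infimum in the statement.

*Step 1: Upper bound.* Give the traders independent exponential signals, with rate $\beta$ for buyers and rate $1$ for sellers. The two sides' totals are distributed as $X$. For feasible $w$, let expected quality given all signals be $w(X)$.

The deviation in Lemma 1 gives $U_i\ge E[Q_i\,\partial_bw]$ for each buyer and $U_j\ge-E[Q_j\,\partial_sw]$ for each seller, where $Q_i,Q_j$ are expected quantities given the signals. Summing over traders bounds profit by $E[(\gamma(w)-Dw)^+]$. Hence $R\le\overline R\le W$.

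*Step 2: Mechanisms.* Let $Q:(0,\infty)^2\to[0,1]$ be continuously differentiable with compact support, and let $\varphi$ be continuous and convex on $[\underline\theta,\overline\theta]$. Let $A=(A_b,A_s)$ be the two sides' total bids. Give buyer $i$ the quantity $q_i=a_iQ(A)/A_b$ and seller $j$ the quantity $q_j=a_jQ(A)/A_s$, with all quantities zero if either total is zero. Then

$$
\sum_i\partial_iq_i-\sum_j\partial_jq_j=\zeta(A),\qquad\text{where }\ \zeta=DQ+\Big(\frac{n_b-1}{A_b}-\frac{n_s-1}{A_s}\Big)Q .
$$

Apply Lemma 4 to

$$
\Xi=gQ(A)+\min_{\theta\in[\underline\theta,\overline\theta]}\{\theta\zeta(A)+\varphi(\theta)\}.
$$

Charge buyers $gq_i+p_i$ and sellers $p_j$. Outcomes are constant in each bid beyond a common bound, so bids can be restricted to a compact interval.

As in Lemma 3, upward deviations give $\mathbb E[\theta\zeta-\sum_k\rho_k^{-1}\partial_kp_k]\le0$, where $\rho_k=\beta$ for buyers and $\rho_k=1$ for sellers. Adding this to profit and using (5) shows that profit is at least $E\,\Xi(Y)-\int\varphi\,dF$. This equals $\min_w\Lambda(w;Q,\varphi)$, where

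$$
\Lambda(w;Q,\varphi)=E\big[gQ(X)+w(X)\zeta(X)+\varphi(w(X))\big]-\int\varphi\,dF
$$

and $w$ ranges over measurable functions with values in $[\underline\theta,\overline\theta]$. Let $R_0\le R$ be the supremum of these bounds over $(Q,\varphi)$.

*Step 3: Minimax.* The set of such $w$ is convex and weakly compact in $L^2$ of the distribution of $X$. The function $\Lambda$ is convex and weakly lower semicontinuous in $w$. It is affine in $(Q,\varphi)$, which ranges over a convex set. Under these conditions, the minimum and supremum can be interchanged (Fan 1953). So there is a $w^*$ with $\Lambda(w^*;Q,\varphi)\le R_0$ for all $(Q,\varphi)$.

Taking $Q=0$ and scaling up $\varphi$ shows that the distribution of $w^*(X)$ is a mean-preserving contraction of $F$. Now take $\varphi=0$. Let $\omega$ be the density of $X$, and put $\eta=\omega Q$. Then $\omega\zeta=D\eta+(\beta-1)\eta$, so

$$
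\int\big[\gamma(w^*)\eta+w^*D\eta\big]\le R_0\tag{10}
$$

for every continuously differentiable $\eta$ with compact support in $(0,\infty)^2$ and $0\le\eta\le\omega$.

*Step 4: Smoothing.* Let $\xi$ be independent of $X$, with a smooth density compactly supported in $(0,\varepsilon)^2$. Put $L=e^{(\beta+1)\varepsilon}$, so that $\omega(A-\xi)\le L\omega(A)$. The function $w_\varepsilon(A)=Ew^*(A+\xi)$ is Lipschitz.

If $\eta$ is admissible in (10), so is $\eta_\varepsilon/L$, where $\eta_\varepsilon(A)=E\eta(A-\xi)$. Since $\gamma$ is affine, integration by parts and a change of variables give

$$
\int\big[\gamma(w_\varepsilon)-Dw_\varepsilon\big]\eta=\int\big[\gamma(w^*)\eta_\varepsilon+w^*D\eta_\varepsilon\big]\le LR_0 .
$$

Taking the supremum over $\eta$ yields $E[(\gamma(w_\varepsilon(X))-Dw_\varepsilon(X))^+]\le LR_0$.

The density of $X+\xi$ is at most $L\omega$. The distribution of $X$ is therefore a mixture that puts weight $1/L$ on the distribution of $X+\xi$ and the rest on some distribution $\nu$. Put $c=\int w^*d\nu$ and

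$$
\hat w=w_\varepsilon/L+(1-1/L)c .
$$

For convex $f$, Jensen's inequality gives $Ef(\hat w(X))\le Ef(w^*(X))$, so $\hat w$ is feasible. Its objective is at most $R_0+(1-1/L)\gamma(c)$. Letting $\varepsilon\downarrow0$ gives $W\le R_0$. Combined with Steps 1 and 2, this shows that $R_0=R=\overline R=W$.

(b) Fix a feasible $w$ and a line $x>\Delta/g$. Along this line, $\omega$ is symmetric and unimodal. The window $\{|a_b-a_s|\le\Delta/g\}$ has length $\Delta/g$ in the coordinate $a_b$. Let $\omega_0$ be the value of $\omega$ at the window's edges, and put $\tilde\omega=\min\{\omega,\omega_0\}$.

The superlevel sets of $\tilde\omega$ are intervals, and $w$ rises by at most $\Delta$ over any interval. Hence $\int\tilde\omega\,Dw\le\omega_0\Delta$, and

$$
\int\omega\,(g-Dw)^+\ \ge\ \int\tilde\omega\,(g-Dw)\ \ge\ g\int_{|a_b-a_s|>\Delta/g}\omega ,
$$

where all integrals are along the line. Integrating over $x$ gives the bound.

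For the symmetric binary prior, let $w$ be $\mu+g(a_b-a_s)/2$ truncated to $[\underline\theta,\overline\theta]$. This function is feasible. It has $Dw=g$ inside the window and $Dw=0$ outside, so it attains the bound. $\blacksquare$
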